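\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\real{\mathbb{R}}
\newcommand\Rp{\mathbb{R}_+}
\newcommand\creal{\overline{\mathbb{R}}_+}
\newcommand\nat{\mathbb{N}}
\newcommand\Sierp{\mathbb{S}}
\newcommand\diff{\smallsetminus}
\newcommand\upc{\mathop{\uparrow}}
\newcommand\dc{\mathop{\downarrow}}
\newcommand\Lform{\mathcal L}
\newcommand\Open{\mathcal O}
\newcommand\one{\mathbf 1}
\newcommand\Val{\mathbf V}
\newcommand\Valp{\mathbf V^{\mathrm p}}
\newcommand\SV{\mathcal Q_{\mathsf V}}
\newcommand\HV{\mathcal H_{\mathsf V}}
\newcommand\QLV{\mathcal P\ell^{\mathrm q}_{\mathsf V}}
\newcommand\Pred{\mathbb P}
\newcommand\DN{{\mathtt{DP}}}
\newcommand\AN{{\mathtt{AP}}}
\newcommand\ADN{{\mathtt{ADP}}}
\newcommand\Topcat{\mathbf{Top}}
\newcommand\catC{\mathbf C}
\newcommand\ev{\mathrm{ev}}
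\newcommand\gen[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Existence and Uniqueness of Weak Distributive Laws between
  Monads of Continuous Valuations and of Non-Deterministic Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Goubault-Larrecq built weak distributive laws of three hyperspace
  monads over the monads $\Val_\bullet$ of continuous (subprobability,
  probability) valuations.  His law for the Smyth monad $\SV$ lives on
  all of $\Topcat$, while those for the Hoare monad $\HV$ and the
  quasi-lens monad $\QLV$ need hypotheses such as local compactness
  and stable compactness, respectively.  We show that on $\Topcat$
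  there is no weak distributive law at all of $\HV$ or of $\QLV$ over
  $\Val_\bullet$.  On a full subcategory containing the finite $T_0$
  spaces there is at most one law, and we give a necessary and
  sufficient condition for its existence.  The condition holds on a
  category that contains all locally compact spaces and all
  LCS-complete spaces, and the weak composite monads there are those
  of sublinear previsions and of forks.  The Vietoris monad has a
  unique weak distributive law over $\Val_1$ on all regular Hausdorff
  spaces.  Finally, point-continuous valuations form the largest monad
  of valuations over which $\HV$ weakly distributes on $\Topcat$, and
  there is no such monad for $\QLV$.
\end{abstract}

\end{frontmatter}

\begin{flushright}
  \scriptsize
  L'avarice perd tout en voulant tout gagner.\\
  \vskip0.5em
  \emph{La poule aux \oe ufs d'or},
  Jean de La Fontaine, Fables, livre~V, fable~13.
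\end{flushright}

\section{Introduction}
\label{sec:intro}

A distributive law $\lambda \colon TS \to ST$, in the sense of Beck
\cite{Beck}, turns the composite of two monads into a monad.  None is
available when $S$ models non-deterministic choice and $T$ models
probabilistic choice \cite{VW}.  One remedy, due to B\"ohm \cite{Bohm}
and Garner \cite{Garner}, is to give up the axiom about the unit of
$T$.  The resulting \emph{weak} distributive laws still produce a
monad, carried by a retract of $ST$.  Goy and Petri\c san \cite{GP}
found such a law for the powerset and finite distribution monads on
sets, and Aristote \cite{Aristote} found one for the Vietoris and Radon
monads on compact Hausdorff spaces.

Goubault-Larrecq \cite{GL:wdl} took up the question for general
topological spaces; see \cite{GL:retr} for a second approach.  There,
$T$ is the monad $\Val_\bullet$ of continuous valuations,
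subprobability valuations or probability valuations, as $\bullet$ is
nothing, ``$\leq 1$'' or ``$1$''.  For the Smyth hyperspace monad
$\SV$, he obtains a law on the category $\Topcat$ of all spaces.  For
the Hoare monad $\HV$, he assumes among other things that the cone
$\Lform X$ of lower semicontinuous maps is locally convex.  His example
is the category of locally compact spaces, which must also be compact
if $\bullet$ is ``$1$''.  For the monad $\QLV$ of quasi-lenses,
addition on $\Lform X$ must moreover be almost open, and his example is
the category of stably compact spaces.  The weak composite monads are
his monads of superlinear previsions, of sublinear previsions and of
forks \cite{GL:prev}.

One would like all three laws to exist on $\Topcat$.  We will show that
this is false, and we will determine when the laws do exist.  For every
value of $\bullet$, our results are the following.
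\begin{enumerate}
\item There is no weak distributive law of $\HV$ or of $\QLV$ over
  $\Val_\bullet$ on $\Topcat$ (Theorem~\ref{thm:nogo}).  For $\HV$, the
  obstruction is a metrizable space.
\item On a full subcategory that contains the finite $T_0$ spaces,
  each of $\SV$, $\HV$, $\QLV$ has at most one weak distributive law
  over $\Val_\bullet$.  It exists if and only if every valuation on the
  hyperspace of an object has enough selections
  (Theorem~\ref{thm:criterion}).
\item All three laws exist, with the expected weak composite monads,
  on one category that contains every locally compact space and every
  LCS-complete space (Theorem~\ref{thm:sc}).  This covers all
  continuous dcpos and all quasi-Polish spaces.  Neither coherence nor
  compactness is needed.  In addition, the law of the Vietoris monad
  over $\Val_1$ extends to all regular Hausdorff spaces, and is unique
  there as well as on compact Hausdorff spaces
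  (Theorem~\ref{thm:regular}).
\item If one wishes to stay on $\Topcat$ and to shrink $\Val_\bullet$
  instead, then Heckmann's point-continuous valuations \cite{Heckmann}
  are the largest possible choice for $\HV$
  (Theorem~\ref{thm:pc}), and no choice works for $\QLV$
  (Theorem~\ref{thm:norepair}).
\end{enumerate}
By item~2, there is a largest category on which each law exists.  We
describe it only through iterates of the two monads
(Remark~\ref{rem:largest}), and we do not have an intrinsic
topological description of it.

The formulae for our laws are those of \cite{GL:wdl}, and so is the
method of comparing convex-valued maps through the previsions they
induce.  We rely on the representation of superlinear previsions from
\cite{GL:iso}.  As to the spaces of item~3, Kou, Lyu and Yang
\cite{KLY} recently proved that $\HV$ preserves LCS-completeness, and
Chen, Kou and Lyu \cite{CKL} gave a sufficient condition for it to
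preserve consonance.  We need a class that is preserved by $\SV$,
$\HV$, $\QLV$ and $\Val_\bullet$ at once, and we define it by a game
adapted from Michael's complete sieves \cite{Michael77}.  Uniqueness of
laws over the powerset monad on sets is studied in \cite{GHNSW}, in a
different setting.  Other borrowed ideas are credited where they are
used.

\emph{Outline.}  Section~\ref{sec:prelim} fixes notation and states the
results we import.  There are then three parts.  The first one
establishes the criterion: we represent forks in
Section~\ref{sec:repr}, build the law in Section~\ref{sec:law} and the
weak composite monad in Section~\ref{sec:composite}, and prove
uniqueness in Section~\ref{sec:unique}.  The second part exhibits
categories that meet the criterion (Sections~\ref{sec:sc}
and~\ref{sec:regular}).  The third part is about $\Topcat$ itself
(Sections~\ref{sec:nogo} and~\ref{sec:pc}).

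\section{Preliminaries}
\label{sec:prelim}

Our notation is close to that of \cite{GL:wdl}, and \cite{GL:book} is
our reference for topology.  Compactness does not include any
separation axiom.  We write $\Open X$ for the lattice of open subsets
of $X$, $cl$ for closure, and $\upc$, $\dc$ for upward and downward
closure in the specialization preorder $\leq$.  A sober space is
\emph{well-filtered}: a filtered intersection of compact saturated sets
is compact, and is included in an open set only if one of the sets is.

$\Lform X$ is the set of lower semicontinuous maps from $X$ to
$\creal = [0,\infty]$, with $0 \cdot \infty = 0$.  A \emph{step
  function} is a map $\sum_{i=1}^n a_i \chi_{U_i}$, where the $a_i$ are
positive reals and $U_1 \subseteq \cdots \subseteq U_n$ are non-empty
open sets.  Every $h \in \Lform X$ is a directed supremum of step
functions.  Let $\Sierp = \{0 < 1\}$ be Sierpi\'nski space.  A
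\emph{finite view} of $X$ is a map
$(\chi_{U_1}, \cdots, \chi_{U_k}) \colon X \to \Sierp^k$ with each
$U_j$ open.  We write $\Delta_n$ for the simplex of those
$\vec a \in \Rp^n$ with $\sum_i a_i = 1$.

A \emph{continuous valuation} on $X$ is a strict, modular,
Scott-continuous map $\nu \colon \Open X \to \creal$.  It is
\emph{bounded} if $\nu (X) < \infty$, and \emph{simple} if it is a
finite sum $\sum_i a_i \delta_{x_i}$ with $a_i \in \Rp$.  For
$h \in \Lform X$, we write $\nu (h)$ for the integral
$\int_0^\infty \nu (h^{-1} (]t,\infty]))\,dt$.  The continuous
valuations form a space $\Val X$, whose topology is generated by the
sets $[U > t] \eqdef \{\nu \mid \nu (U) > t\}$, or equivalently by the
sets $[h > 1] \eqdef \{\nu \mid \nu (h) > 1\}$.  Its subspaces
$\Val_{\leq 1} X$ and $\Val_1 X$ are defined by $\nu (X) \leq 1$ and
$\nu (X) = 1$.  Each $\Val_\bullet$ is a monad on $\Topcat$, with unit
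$x \mapsto \delta_x$; it acts on a map $f$ by pushforward,
$\nu \mapsto f[\nu]$.  We will use the following standard facts
\cite{Heckmann}.
\begin{fact}
  \label{fact:val}
  The space $\Val X$ is sober, and linear combinations with
  coefficients in $\Rp$ are continuous on it.  Every continuous
  valuation is a directed supremum of bounded ones.  Every bounded
  valuation on a finite $T_0$ space is simple.
\end{fact}
In particular, the closure and the upward closure of a convex set of
valuations are convex.

A \emph{valuation monad} is a submonad $T$ of $\Val_\bullet$ on
$\Topcat$ such that $TX$ is a subspace of $\Val_\bullet X$ containing
all the simple elements of $\Val_\bullet X$.  Then $TX$ is convex, since
$a \nu + (1-a) \nu' = \mu^T_X (a \delta_\nu + (1-a) \delta_{\nu'})$.
Only Section~\ref{sec:pc} needs valuation monads other than
$\Val_\bullet$.  For $h \in \Lform X$, we define
$\widehat h \in \Lform TX$ by $\widehat h (\nu) \eqdef \nu (h)$.  Then:
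\begin{equation}
  \label{eq:hat}
  \widehat h \circ \eta^T = h, \qquad
  \widehat h \circ Tf = \widehat{h \circ f}, \qquad
  \widehat h \circ \mu^T = \widehat{\widehat h}.
\end{equation}

$\SV X$ is the set of non-empty compact saturated subsets of $X$, and
$\HV X$ is the set of non-empty closed subsets.  $\QLV X$ is the set of
\emph{quasi-lenses}, the pairs $(Q, C) \in \SV X \times \HV X$ such
that $Q \subseteq \upc (Q \cap C)$, and $C \subseteq cl (U \cap C)$ for
every open $U \supseteq Q$.  From now on, $S$ is one of these three
constructions.  An element $A$ of $SX$ has a \emph{compact component}
$Q_A$, unless $S = \HV$, and a \emph{closed component} $C_A$, unless
$S = \SV$.  \emph{Statements about a missing component are to be
  ignored.}  The topology of $SX$ is generated by the sets
$\Box U \eqdef \{A \mid Q_A \subseteq U\}$ and
$\Diamond U \eqdef \{A \mid C_A \cap U \neq \emptyset\}$, $U \in \Open X$.
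It is $T_0$.  Every non-empty compact set $K$ gives an element
$\gen K \in SX$ with components $\upc K$ and $cl (K)$.

$S$ is a monad on $\Topcat$ \cite{GL:wdl}.  The components of $Sf (A)$
are $\upc f [Q_A]$ and $cl (f [C_A])$, so that
$Sf (\gen K) = \gen{f[K]}$.  The unit maps $x$ to $\gen{\{x\}}$.  The
components of $\mu^S (\mathcal A)$ are
$\bigcup_{A \in Q_{\mathcal A}} Q_A$ and
$cl (\bigcup_{A \in C_{\mathcal A}} C_A)$.  For $h \in \Lform X$, we
define $h^-, h^+ \in \Lform SX$ by
$h^- (A) \eqdef \min_{x \in Q_A} h (x)$ and
$h^+ (A) \eqdef \sup_{x \in C_A} h (x)$.  Reading the same sign
throughout, we have:
\begin{equation}
  \label{eq:pm}
  h^\pm \circ \eta^S = h, \qquad
  h^\pm \circ Sf = (h \circ f)^\pm, \qquad
  h^\pm \circ \mu^S = (h^\pm)^\pm.
\end{equation}

A \emph{prevision} on $X$ is a Scott-continuous, positively homogeneous
map $F \colon \Lform X \to \creal$.  It is \emph{superlinear},
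\emph{sublinear} or \emph{linear} if it is superadditive, subadditive
or additive.  It is \emph{subnormalized} if
$F (\one + h) \leq 1 + F (h)$ for all $h$, and \emph{normalized} if
equality holds.  Integration identifies continuous valuations with
linear previsions \cite[Satz~4.16]{Tix}, and we compare valuations with
previsions accordingly.  A \emph{fork} is a pair $(F^-, F^+)$ of a
superlinear and a sublinear prevision satisfying Walley's condition:
\begin{equation}
  \label{eq:walley}
  F^- (h + h') \leq F^- (h) + F^+ (h') \leq F^+ (h + h').
\end{equation}
For $S = \SV$, $\HV$, $\QLV$, we let $\Pred^\bullet_S X$ be the space
$\Pred^\bullet_\DN X$ of superlinear previsions $F^-$, the space
$\Pred^\bullet_\AN X$ of sublinear previsions $F^+$, and the space
$\Pred^\bullet_\ADN X$ of forks, respectively.  They are subnormalized
if $\bullet$ is ``$\leq 1$'' and normalized if $\bullet$ is ``$1$''.
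The topology is the coarsest one that makes the maps
$\ev^\pm_h \colon F \mapsto F^\pm (h)$ lower semicontinuous.
$\Pred^\bullet_S$ is a monad \cite{GL:prev,GL:wdl}, whose action on
maps, unit and multiplication are given by:
\begin{equation}
  \label{eq:pred}
  \ev^\pm_h \circ \Pred^\bullet_S f = \ev^\pm_{h \circ f}, \quad
  \ev^\pm_h (\eta (x)) = h (x), \quad
  \ev^\pm_h (\mu (\mathcal F)) = \mathcal F^\pm (\ev^\pm_h).
\end{equation}
For every quasi-lens $A$, the maps $h \mapsto h^- (A)$ and
$h \mapsto h^+ (A)$ form a normalized fork
\cite[Section~10]{GL:wdl}.  Hence, for every space $X$, there are
continuous maps $r \colon STX \to \Pred^\bullet_S X$ and
$\Theta \colon TSX \to \Pred^\bullet_S X$, defined by:
\[
  r (A)^\pm (h) \eqdef (\widehat h)^\pm (A), \qquad
  \Theta (\xi)^\pm (h) \eqdef \xi (h^\pm).
\]
An element of $STX$ is \emph{convex} if its components are, and
$S^{cvx} TX$ is the subspace of convex elements.

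We import two results, which hold for every space $X$.  The first one
is Keimel's sandwich theorem, applied to the cone $\Lform X$.
\begin{fact}[{\cite[Theorem~8.2]{Keimel}}]
  \label{fact:sandwich}
  If $G$ is a superlinear prevision, $p \colon \Lform X \to \creal$ is
  positively homogeneous and subadditive, and $G \leq p$, then
  $G \leq \nu \leq p$ for some $\nu \in \Val X$.
\end{fact}

\begin{fact}[{\cite[Proposition~3.22, Theorem~4.15]{GL:iso}}]
  \label{fact:smyth}
  The map $r$ restricts to a homeomorphism of
  $\SV^{cvx} \Val_\bullet X$ onto $\Pred^\bullet_\DN X$, with inverse
  $s^- (G) \eqdef \{\nu \in \Val_\bullet X \mid \nu \geq G\}$.
\end{fact}
Since $s^-$ is continuous and $\nu \in s^- (\nu)$, we obtain the
following.
\begin{fact}
  \label{fact:nbhd}
  Every open neighborhood of $s^- (G)$ in $\Val_\bullet X$ includes a
  finite intersection $\bigcap_j [g_j > 1]$ where $G (g_j) > 1$ for
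  every $j$.
\end{fact}

Throughout, $\catC$ is a full subcategory of $\Topcat$ closed under $S$
and $T$.  A \emph{weak distributive law} of $S$ over $T$ on $\catC$ is
a natural transformation $\lambda \colon TS \to ST$ such that:
\begin{align}
  \label{eq:unit}
  \lambda \circ T \eta^S & = \eta^S T, \\
  \label{eq:muS}
  \lambda \circ T \mu^S & = \mu^S T \circ S \lambda \circ \lambda S, \\
  \label{eq:muT}
  \lambda \circ \mu^T S & = S \mu^T \circ \lambda T \circ T \lambda.
\end{align}
We call a natural transformation $\lambda \colon TS \to ST$
\emph{unital} if it satisfies (\ref{eq:unit}).

\part{A criterion for weak distributive laws}

In Sections~\ref{sec:repr}--\ref{sec:composite}, either
$T = \Val_\bullet$, or $S = \HV$ and $T$ is any valuation monad.

\section{Representable previsions and forks}
\label{sec:repr}

For $F^+ \in \Pred^\bullet_\AN X$, let
$s^+ (F^+) \eqdef \{\nu \in TX \mid \nu \leq F^+\}$, a closed convex
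set.
\begin{definition}
  \label{defn:repr}
  An element $F$ of $\Pred^\bullet_S X$ is \emph{representable} if
  $F^+ (h) = \sup_{\nu \in s^+ (F^+)} \nu (h)$ for every
  $h \in \Lform X$.  There is no condition if $S = \SV$.  We write
  $R X$ for the subspace of representable elements.
\end{definition}
In that case $s^+ (F^+)$ is non-empty: it contains $0$ if $\bullet$ is
not ``$1$'', and otherwise $F^+ (\one) = 1$.  Every $r (A)$ is
representable, since $C_A \subseteq s^+ (r (A)^+)$.

\begin{lemma}
  \label{lemma:sep}
  Let $C$ be a non-empty convex subset of $\Val X$, $n \geq 1$, and
  $h_1, \cdots, h_n \in \Lform X$.  Then $C$ meets
  $\bigcap_i [h_i > 1]$ if and only if
  $\sup_{\nu \in C} \nu (\sum_i a_i h_i) > 1$ for every
  $\vec a \in \Delta_n$.
\end{lemma}
\begin{proof}
  The condition is clearly necessary.  Assume that $C$ misses the
  intersection.  Let $D$ be the set of those $\vec x \in \real^n$ such
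  that, for some $\nu \in C$, $x_i \leq \nu (h_i)$ for all $i$.  It is
  non-empty, convex, and disjoint from the open convex set
  ${]1,\infty[}^n$.  Hence some non-zero $\vec a$ satisfies
  $\vec a \cdot \vec x \leq \vec a \cdot \vec y$ for all
  $\vec x \in D$ and $\vec y \in {]1,\infty[}^n$.  No $a_i$ can be
  negative, so we may take $\vec a \in \Delta_n$.  Then
  $\vec a \cdot \vec x \leq 1$ on $D$, whence
  $\sum_i a_i \nu (h_i) \leq 1$ for every $\nu \in C$.  \qed
\end{proof}

The next lemma is Lemma~3.28 of \cite{GL:iso}.  We include a proof, to
make it clear that nothing is required of $X$.
\begin{lemma}
  \label{lemma:below}
  Let $(F^-, F^+) \in \Pred^\bullet_\ADN X$.  For every
  $\nu' \in s^- (F^-)$, there is a $\nu \in \Val_\bullet X$ with
  $\nu \leq \nu'$ and $F^- \leq \nu \leq F^+$.
\end{lemma}
\begin{proof}
  Let
  $p (h) \eqdef \inf \{\nu' (h_1) + F^+ (h_2) \mid h \leq h_1 + h_2\}$.
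  This is positively homogeneous, subadditive, and below $\nu'$ and
  $F^+$.  By (\ref{eq:walley}), $F^- \leq p$.
  Fact~\ref{fact:sandwich} gives a $\nu$ with $F^- \leq \nu \leq p$, and
  $F^- (\one) \leq \nu (X) \leq \nu' (X)$ shows that
  $\nu \in \Val_\bullet X$.  \qed
\end{proof}

\begin{proposition}
  \label{prop:repr}
  For every space $X$, $r$ restricts to a homeomorphism of
  $S^{cvx} TX$ onto $RX$.  Its inverse $s$ maps $F$ to the element with
  components $s^- (F^-)$ and $s^+ (F^+)$.
\end{proposition}
\begin{proof}
  For $\SV$, this is Fact~\ref{fact:smyth}.

  For $\HV$, we have $r (s^+ (F)) = F$ for every $F \in RX$, by
  definition.  The sets $\Diamond \bigcap_{i=1}^n [h_i > 1]$ generate
  the topology of $\HV TX$.  By Lemma~\ref{lemma:sep}, a convex element
  $C$ lies in that set if and only if $r (C)$ lies in
  \[
    \mathcal W \eqdef \{F \mid F (\textstyle\sum_i a_i h_i) > 1
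    \text{ for all } \vec a \in \Delta_n\}.
  \]
  Hence $r$ is injective on convex elements, and it remains to see that
  $\mathcal W$ is open.  If $F (\sum_i a_i h_i) > 1$, then
  $F (\theta \sum_i a_i h_i) > 1$ for some $\theta \in {]0,1[}$.  This
  is an open condition on $F$.  It implies $F (\sum_i b_i h_i) > 1$
  whenever $b_i \geq \theta a_i$ for all $i$, hence for all $\vec b$
  close to $\vec a$.  Since $\Delta_n$ is compact, $\mathcal W$ is
  open by the tube lemma.

  For $\QLV$, by the previous two cases, we only have to show that
  $Q \eqdef s^- (F^-)$ and $C \eqdef s^+ (F^+)$ form a quasi-lens, for
  every representable fork.  Lemma~\ref{lemma:below} states that
  $Q \subseteq \upc (Q \cap C)$.  Let $\mathcal U$ be an open
  neighborhood of $Q$, let $\nu \in C$, and let
  $\bigcap_{i=1}^n [h_i > 1]$ be a basic neighborhood of $\nu$.  We
  must show that it meets $\mathcal U \cap C$.  By
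  Fact~\ref{fact:nbhd}, $\mathcal U$ includes a set
  $\bigcap_{j=1}^k [g_j > 1]$ with $F^- (g_j) > 1$ for all $j$.  The
  case $n + k = 0$ is trivial.  Otherwise, for every
  $(\vec a, \vec b) \in \Delta_{n+k}$, (\ref{eq:walley}) gives:
  \begin{align*}
    F^+ \Bigl(\sum_j b_j g_j + \sum_i a_i h_i\Bigr)
    & \geq F^- \Bigl(\sum_j b_j g_j\Bigr) + F^+ \Bigl(\sum_i a_i h_i\Bigr) \\
    & \geq \sum_j b_j F^- (g_j) + \sum_i a_i \nu (h_i) > 1.
  \end{align*}
  Since $F^+$ is the supremum of $C$, Lemma~\ref{lemma:sep} shows that
  $C$ meets $\bigcap_i [h_i > 1] \cap \bigcap_j [g_j > 1]$.  \qed
\end{proof}
The last paragraph is what allows us to dispense with almost open
addition.

\section{The weak distributive law}
\label{sec:law}

Let $\xi \in TSX$.  By the definition of the integral,
$\nu \leq \Theta (\xi)^+$ if and only if
$\nu (U) \leq \xi (\Diamond U)$ for every open set $U$.  Likewise,
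$\nu \geq \Theta (\xi)^-$ if and only if $\nu (U) \geq \xi (\Box U)$
for every $U$.  The following terminology comes from Artstein's
description of the selections of a random closed set \cite{Artstein}.

\begin{definition}
  A \emph{selection} of $\xi \in TSX$ is a $\nu \in TX$ such that
  $\nu (U) \leq \xi (\Diamond U)$ for every $U \in \Open X$.  We say
  that $\xi$ \emph{has enough selections} if $\Theta (\xi)$ is
  representable, namely if $\xi (h^+)$ is the supremum of $\nu (h)$
  over the selections $\nu$ of $\xi$, for every $h \in \Lform X$.
\end{definition}

\begin{theorem}
  \label{thm:law}
  Assume that every $\xi \in TSX$ has enough selections, for every
  object $X$ of $\catC$.  Then $\lambda \eqdef s \circ \Theta$ is a weak
  distributive law of $S$ over $T$ on $\catC$.  Explicitly:
  \begin{equation}
    \label{eq:lambda}
    \begin{split}
      Q_{\lambda (\xi)} & = \{\nu \in TX \mid \forall U \in \Open X,\
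      \nu (U) \geq \xi (\Box U)\}, \\
      C_{\lambda (\xi)} & = \{\nu \in TX \mid \forall U \in \Open X,\
      \nu (U) \leq \xi (\Diamond U)\}.
    \end{split}
  \end{equation}
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:repr}, each $\lambda_X$ is continuous and
  convex-valued, and $r \circ \lambda = \Theta$, that is:
  \begin{equation}
    \label{eq:key}
    (\widehat h)^\pm \circ \lambda = \widehat{h^\pm}
    \qquad \text{for every } h \in \Lform X.
  \end{equation}
  By the same proposition, two convex-valued maps to $STX$ are equal as
  soon as their composites with each $(\widehat h)^\pm$ are.

  We claim that both sides of the naturality equation and of
  (\ref{eq:unit})--(\ref{eq:muT}) are convex-valued.  The map
  $\eta^S T$ is.  The maps $STf$ and $S\mu^T$ preserve convexity,
  because $Tf$ and $\mu^T$ are affine.  Finally, the components of
  $\mu^S (S\lambda (A))$ are $\bigcup_{\xi \in Q_A} Q_{\lambda (\xi)}$
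  and $cl (\bigcup_{\xi \in C_A} C_{\lambda (\xi)})$.  They are convex
  if $A$ is, because the inequalities in (\ref{eq:lambda}) are preserved
  by convex combinations of pairs $(\nu, \xi)$.

  We now compute, using (\ref{eq:hat}), (\ref{eq:pm}) and
  (\ref{eq:key}):
  \begin{align*}
    (\widehat h)^\pm \circ STf \circ \lambda
    & = \widehat{(h \circ f)^\pm}
      = (\widehat h)^\pm \circ \lambda \circ TSf, \\
    (\widehat h)^\pm \circ \eta^S T
    & = \widehat h = \widehat{h^\pm \circ \eta^S}
      = (\widehat h)^\pm \circ \lambda \circ T\eta^S, \\
    (\widehat h)^\pm \circ \mu^S T \circ S\lambda \circ \lambda S
    & = \bigl(\widehat{h^\pm}\bigr)^\pm \circ \lambda S
      = \widehat{(h^\pm)^\pm}
      = (\widehat h)^\pm \circ \lambda \circ T\mu^S, \\
    (\widehat h)^\pm \circ S\mu^T \circ \lambda T \circ T\lambda
    & = \widehat{(\widehat h)^\pm} \circ T\lambda
      = \widehat{\widehat{h^\pm}}
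      = (\widehat h)^\pm \circ \lambda \circ \mu^T S.
  \end{align*}
  These yield the four required equations.  \qed
\end{proof}

\section{The associated weak composite monad}
\label{sec:composite}

The weak composite monad is obtained by splitting the idempotent
$e \eqdef S\mu^T \circ \lambda T \circ \eta^T ST$ as $\iota \circ \pi$.
It maps $f$ to $\pi \circ STf \circ \iota$, its unit is
$\pi \circ \eta^S T \circ \eta^T$, and its multiplication is
$\pi \circ S\mu^T \circ \mu^S TT \circ S\lambda T \circ ST\iota \circ \iota$
\cite{Bohm}, \cite[Section~2]{GL:retr}.

\begin{theorem}
  \label{thm:composite}
  Under the assumption of Theorem~\ref{thm:law}, and if $\catC$ is
  closed under retracts, the weak composite monad is
  $R \cong S^{cvx} T$, with the structure given by (\ref{eq:pred}).  It
  is therefore $\Pred^\bullet_S$ if every element of
  $\Pred^\bullet_S X$ is representable, for every object $X$.
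\end{theorem}
\begin{proof}
  The map $e$ is convex-valued, and
  $(\widehat h)^\pm \circ e = \widehat{(\widehat h)^\pm} \circ \eta^T
  = (\widehat h)^\pm$.  Hence $e = s \circ r$, and $e$ splits through
  $RX$, with $\pi = r$ and $\iota = s$.  We have
  $\ev^\pm_h \circ r = (\widehat h)^\pm$ and
  $(\widehat h)^\pm \circ s = \ev^\pm_h$.  The first two equations of
  (\ref{eq:pred}) follow at once from (\ref{eq:hat}) and (\ref{eq:pm}).
  Composing the multiplication with $\ev^\pm_h$ gives:
  \[
    (\widehat h)^\pm \circ S\mu^T \circ \mu^S TT \circ S\lambda T
    \circ STs \circ s
    = \Bigl(\widehat{(\widehat h)^\pm}\Bigr)^\pm \circ STs \circ s
    = \bigl(\widehat{\ev^\pm_h}\bigr)^\pm \circ s,
  \]
  which maps $\mathcal F$ to $\mathcal F^\pm (\ev^\pm_h)$.  \qed
\end{proof}

\section{Uniqueness}
\label{sec:unique}

In this section, $T$ is any valuation monad, and we will use neither
(\ref{eq:muS}) nor (\ref{eq:muT}).  The idea is to spread a finite set
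over many points.  Whatever valuation $\lambda$ picks, most of these
points carry little mass, and they can be merged as we please.

\begin{lemma}
  \label{lemma:finite}
  Assume that $\catC$ contains the finite discrete spaces, and let
  $\lambda$ be unital on $\catC$.  Let $X$ be an object, and
  $\xi \eqdef \sum_{i=1}^n a_i \delta_{\gen{E_i}} \in TSX$, where
  $n \geq 1$, $a_i \in \Rp$, and the sets $E_i \subseteq X$ are finite
  and non-empty.  Then $\lambda_X (\xi) = \gen M$, where $M$ is the
  compact convex set of all sums $\sum_i a_i p_i$, each $p_i$ being a
  convex combination of Dirac valuations at points of $E_i$.
\end{lemma}
\begin{proof}
  By naturality along the inclusion of the discrete space
  $\bigcup_i E_i$, we may assume that $X$ is finite and discrete.  Let
  $Q$, $C$ be the components of $\lambda_X (\xi)$.

  For $N \geq \max_i |E_i|$, let $D$ be the discrete union of $n$
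  disjoint sets $D_1, \cdots, D_n$ of $N$ points each.  Let $Q_D$, $C_D$
  be the components of $\lambda_D (\sum_i a_i \delta_{\gen{D_i}})$.  Let
  $c \colon D \to \{1, \cdots, n\}$ collapse $D_i$ to $i$, and
  $m \eqdef \sum_i a_i \delta_i$.  By naturality and (\ref{eq:unit}):
  \begin{equation}
    \label{eq:collapse}
    \upc Tc [Q_D] = \upc m, \qquad cl (Tc [C_D]) = \dc m.
  \end{equation}
  For every map $q \colon D \to X$ such that $q [D_i] = E_i$ for all
  $i$, naturality also gives:
  \begin{equation}
    \label{eq:merge}
    Q = \upc Tq [Q_D], \qquad C = cl (Tq [C_D]).
  \end{equation}

  By (\ref{eq:collapse}), every $\rho \in Q_D$ satisfies
  $\rho (D_i) \geq a_i$ for all $i$, so $q [\rho]$ is above an element
  of $M$.  Every $\rho \in C_D$ satisfies $\rho (D_i) \leq a_i$, so
  $q [\rho]$ is below an element of $M$.  Therefore
  $Q \subseteq \upc M$ and $C \subseteq cl (M)$.  It remains to show
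  that $M \subseteq Q$ and $M \subseteq C$.

  Consider first $v \eqdef \sum_i a_i \delta_{x_i}$, with
  $x_i \in E_i$.  By (\ref{eq:collapse}), each of $Q_D$ and $C_D$
  contains a $\rho$ such that $a_i - 1/N \leq \rho (D_i) \leq a_i$ for
  all $i$.  Given such a $\rho$, let $q$ map the $|E_i| - 1$ points of
  $D_i$ of least $\rho$-mass bijectively onto $E_i \diff \{x_i\}$, and
  the other points of $D_i$ to $x_i$.  Those light points have total
  mass at most $a_i |E_i| / N$.  Hence $q [\rho]$ and $v$ differ by at
  most $\sum_i (1 + a_i |E_i|)/N$ on every subset of $X$.  Letting $N$
  grow, (\ref{eq:merge}) shows that $v$ is a limit, in the usual
  topology of $\real^X$, of elements of $Q$, and also of elements of
  $C$.  Since $C$ is closed, $v \in C$.  If $v$ were not in the
  saturated set $Q$, then by compactness there would be an
  $\epsilon > 0$ such that
  $Q \subseteq \bigcup_{x \in X} [\{x\} > v (\{x\}) + \epsilon]$, which
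  is impossible.  Hence $v \in Q$.

  Finally, take any element $\sum_i a_i p_i$ of $M$, with
  $p_i = \sum_{x \in E_i} p_{ix} \delta_x$.  We may rewrite $\xi$ as
  $\sum_i \sum_{x \in E_i} a_i p_{ix} \delta_{\gen{E_i}}$.  Applied to
  this expression, the previous paragraph shows that
  $\sum_i \sum_{x \in E_i} a_i p_{ix} \delta_x$ is in $Q$ and in $C$.
  \qed
\end{proof}

\begin{proposition}
  \label{prop:forced}
  Assume that $\catC$ contains the finite $T_0$ spaces.  Every unital
  $\lambda$ on $\catC$ is convex-valued and satisfies
  $r \circ \lambda = \Theta$.
\end{proposition}
\begin{proof}
  We start with $X = \Sierp^k$.  Every element of $SX$ is of the form
  $\gen E$: for a quasi-lens $(Q, C)$, take $E \eqdef Q \cap C$, noting
  that $Q$ is open.  A bounded $\xi$ is simple, so
  $\lambda (\xi) = \gen M$ by Lemma~\ref{lemma:finite}.  This is convex,
  and
  $(\widehat h)^\pm (\gen M) = \sum_i a_i h^\pm (\gen{E_i}) = \xi (h^\pm)$.

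  An unbounded $\xi$ is a directed supremum of simple valuations
  $\xi_j$, which are below $\xi$ and converge to it.  By continuity, an
  open set contains $\lambda (\xi)$ if and only if it contains some
  $\lambda (\xi_j)$.  Hence (\ref{eq:key}) holds at $\xi$.  Also,
  $Q_{\lambda (\xi)}$ is the intersection of the convex sets
  $Q_{\lambda (\xi_j)}$, and $C_{\lambda (\xi)}$ is the closure of the
  directed union of the convex sets $C_{\lambda (\xi_j)}$.  Both are
  convex.

  Now let $X$ be any object, and $A \eqdef \lambda_X (\xi)$.  For every
  finite view $f$ of $X$, the element $STf (A) = \lambda (TSf (\xi))$
  falls under the previous case.  Every step function $h$ factors
  through a finite view, so $r (A)^\pm (h) = \Theta (\xi)^\pm (h)$.  By
  Scott-continuity, $r (A) = \Theta (\xi)$.

  For convexity, we observe that the sets $(Tf)^{-1} (\mathcal V)$,
  where $f$ is a finite view and $\mathcal V$ is open, form a base of
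  $TX$ that is closed under finite unions.  If $\nu$ is a convex
  combination of elements of $C_A$, then $f [\nu]$ is in the convex set
  $cl (Tf [C_A])$ for every $f$.  Hence every basic neighborhood of
  $\nu$ meets $C_A$, and $\nu \in C_A$.  If $\nu$ is a convex
  combination of elements of $Q_A$, then $f [\nu] \in \upc Tf [Q_A]$ for
  every $f$.  Hence $\nu$ is in every basic open set that includes
  $Q_A$.  Since $Q_A$ is compact saturated, $\nu \in Q_A$.  \qed
\end{proof}

\begin{theorem}
  \label{thm:criterion}
  Let $S$ be $\SV$, $\HV$ or $\QLV$.  Let $\catC$ be a full subcategory
  of $\Topcat$ that contains the finite $T_0$ spaces and is closed under
  $S$ and $\Val_\bullet$.  The following are equivalent:
  \begin{enumerate}
  \item there is a weak distributive law of $S$ over $\Val_\bullet$ on
    $\catC$;
  \item there is a unital natural transformation
    $\Val_\bullet S \to S \Val_\bullet$ on $\catC$;
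  \item every $\xi \in \Val_\bullet SX$ has enough selections, for
    every object $X$ of $\catC$.
  \end{enumerate}
  In that case there is only one unital natural transformation, hence
  only one weak distributive law, and it is given by
  (\ref{eq:lambda}).
\end{theorem}
\begin{proof}
  Item~1 implies item~2, and item~3 implies item~1 by
  Theorem~\ref{thm:law}.  If $\lambda$ is unital, then
  $\Theta (\xi) = r (\lambda (\xi))$ by Proposition~\ref{prop:forced},
  so $\Theta (\xi)$ is representable.  Since $\lambda (\xi)$ is convex,
  it is equal to $s (\Theta (\xi))$, by Proposition~\ref{prop:repr}.
  \qed
\end{proof}

\begin{remark}
  \label{rem:largest}
  Consider the spaces $X$ such that every $\xi \in \Val_\bullet SZ$ has
  enough selections, for every space $Z$ obtained from $X$ by finitely
  many applications of $S$ and $\Val_\bullet$.  The finite spaces are
  among them, by Theorem~\ref{thm:sc} below.  Hence they form the
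  largest category $\catC$ as in Theorem~\ref{thm:criterion} that
  carries a law.
\end{remark}

\part{Categories on which the laws exist}

In this part, $T = \Val_\bullet$.

\section{Strategically consonant spaces}
\label{sec:sc}

Given an open subset $U$ of a space $X$, two players $\alpha$ and
$\beta$ play the following game $\mathcal G (U)$.  The positions are
open sets, starting with $U^0 \eqdef U$.  In round $t$, $\alpha$ offers
a directed family of open sets whose union is $U^t$, and $\beta$ picks
$U^{t+1}$ in it.  Player $\alpha$ wins if there is a compact set
$K \subseteq U$ such that every open neighborhood of $K$ includes some
$U^t$.

\begin{definition}
  A space $X$ is \emph{strategically consonant} if $\alpha$ has a
  winning strategy in $\mathcal G (U)$ for every $U \in \Open X$.
\end{definition}

An \emph{LCS-complete} space is a $G_\delta$ subspace of a locally
compact sober space.  Continuous dcpos and quasi-Polish spaces are
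examples, and the argument below is the one used to show that such
spaces are consonant \cite{dBGLJL}.
\begin{lemma}
  \label{lemma:examples}
  Locally compact spaces, LCS-complete spaces, and retracts of
  strategically consonant spaces are strategically consonant.
\end{lemma}
\begin{proof}
  If $X$ is locally compact, $\alpha$ offers the open sets that are
  included in a compact subset of $U$, and wins whatever happens next.

  Let $X = \bigcap_t W_t$, with each $W_t$ open in a locally compact
  sober space $Z$.  Player $\alpha$ maintains an open subset $O^t$ of
  $Z$ with $U^t = O^t \cap X$.  She offers the traces on $X$ of the
  interiors of the compact saturated subsets of $O^t \cap W_t$.  The
  answer of $\beta$ comes from some such set $K_t$, and she lets
  $O^{t+1}$ be its interior.  The sets $K_t$ decrease.  By
  well-filteredness, $\bigcap_t K_t$ is a compact subset of $U$, and
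  each of its neighborhoods in $Z$ includes some $K_t$.

  Let $f \colon X \to Y$ and $g \colon Y \to X$ satisfy
  $f \circ g = \mathrm{id}$, and let $V \in \Open Y$.  Player $\alpha$
  follows a winning strategy in $\mathcal G (f^{-1} (V))$, and offers
  the inverse images of its open sets under $g$.  If $K$ witnesses her
  win in $X$, then $f [K]$ witnesses her win in $Y$.  \qed
\end{proof}

We will need to play countably many games at once.  Given an at most
countable family $\vec U = (U_i)_{i \in I}$ of open subsets of $X$, let
$\Open (\vec U)$ be the set of families $\vec V$ of open sets
$V_i \subseteq U_i$ such that $V_i = U_i$ for all but finitely many
$i$.  We write $\vec K \subseteq \vec V$ if $K_i \subseteq V_i$ for
every $i$.

\begin{lemma}
  \label{lemma:parallel}
  Let $X$ be strategically consonant, $Y$ be any space, and
  $\phi \colon \Open (\vec U) \to \Open Y$ be Scott-continuous in each
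  argument.  Then $\alpha$ has a strategy from position $\phi (\vec U)$
  with the following property.  For every play, there are compact sets
  $K_i \subseteq U_i$ such that $\phi (\vec V)$ includes a position of
  the play whenever $\vec V \in \Open (\vec U)$ and
  $\vec K \subseteq \vec V$.
\end{lemma}
\begin{proof}
  This is trivial if $I$ is empty.  Otherwise, $\alpha$ maintains a
  position $W_i$ in each game $\mathcal G (U_i)$, the position in $Y$
  being $\phi (\vec W)$.  She visits one index per round, and each
  index infinitely often.  When she visits $i$, a winning strategy in
  $\mathcal G (U_i)$ prescribes a directed family.  She offers the sets
  obtained from $\phi (\vec W)$ by replacing $W_i$ with the members of
  that family, and updates $W_i$ according to the answer.  In the end
  she wins each $\mathcal G (U_i)$, with some witness $K_i$.  If
  $\vec K \subseteq \vec V$, then eventually $W_i \subseteq V_i$ for the
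  finitely many $i$ such that $V_i \neq U_i$, and then
  $\phi (\vec W) \subseteq \phi (\vec V)$.  \qed
\end{proof}

\begin{proposition}
  \label{prop:sc:repr}
  If $X$ is strategically consonant, then every
  $F \in \Pred^\bullet_\AN X$ is representable.
\end{proposition}
\begin{proof}
  Let $h \in \Lform X$ and $0 < t < F (h)$.  We look for a
  $\nu \in \Val_\bullet X$ with $\nu \leq F$ and $\nu (h) \geq t$.
  There is a step function
  $h' = \sum_{i=1}^n a_i \chi_{U_i} \leq h$ such that $F (h') > t$.  If
  $\bullet$ is not ``$1$'', we let $I \eqdef \{1, \cdots, n\}$.  If
  $\bullet$ is ``$1$'', we let $I \eqdef \{1, 2, \cdots\}$, with
  $U_i \eqdef X$ and $a_i \eqdef 1$ for $i > n$.  Below, $m$ ranges over
  the elements of $I$ that are at least $n$, and
  $t_m \eqdef t + m - n$.

  Call $\vec V \in \Open (\vec U)$ \emph{good} if
  $F (\sum_{i \leq m} a_i \chi_{V_i}) > t_m$, where $m$ is such that
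  $V_i = U_i$ for all $i > m$.  This does not depend on $m$, since $F$
  is normalized if $\bullet$ is ``$1$''.  The family $\vec U$ is good.
  We apply Lemma~\ref{lemma:parallel} to a one-point space $Y$, with
  $\phi (\vec V) \eqdef Y$ if $\vec V$ is good and
  $\phi (\vec V) \eqdef \emptyset$ otherwise.  Player $\beta$ can
  always pick $Y$.  We obtain compact sets $K_i \subseteq U_i$ such that,
  for every $m$:
  \begin{equation}
    \label{eq:good}
    F \Bigl(\sum_{i \leq m} a_i \chi_{V_i}\Bigr) > t_m
    \quad \text{for all open sets } V_i \supseteq K_i.
  \end{equation}
  Since the sets $U_i$ are non-empty and increase, we may enlarge the
  sets $K_i$ so that they are non-empty and increase, too.

  Let $b_{im} \eqdef a_i + \cdots + a_m$, and define a superlinear
  prevision $G_m$ by:
  \[
    G_m (g) \eqdef t_m \min_{i \leq m} \frac{\min_{x \in K_i} g (x)}{b_{im}}.
  \]
  We claim that a prevision $P$ is above $G_m$ if and only if
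  \begin{equation}
    \label{eq:Gm}
    P \Bigl(\sum_{i \leq m} a_i \chi_{V_i}\Bigr) \geq t_m
    \quad \text{for all open sets } V_i \supseteq K_i.
  \end{equation}
  Indeed, $\sum_{j \leq m} a_j \chi_{V_j}$ is at least $b_{im}$ on
  $K_i$, so $G_m$ satisfies (\ref{eq:Gm}).  Conversely, let $P$ satisfy
  (\ref{eq:Gm}), and let $0 < c < G_m (g) / t_m$.  The open sets
  $V_i \eqdef g^{-1} (]c b_{im}, \infty])$ increase with $i$ and include
  $K_i$, and $g \geq c \sum_{i \leq m} a_i \chi_{V_i}$.  Hence
  $P (g) \geq c t_m$, and the claim follows.

  By (\ref{eq:good}), $G_m \leq F$.  Fact~\ref{fact:sandwich} gives a
  $\nu_m \in \Val X$ with $G_m \leq \nu_m \leq F$.  If $\bullet$ is not
  ``$1$'', then $\nu_n$ is in $\Val_\bullet X$ and
  $\nu_n (h) \geq \nu_n (h') \geq t$, so we are done.

  Let $\bullet$ be ``$1$''.  The set
  $Q_m \eqdef \{\nu \in \Val_{\leq 1} X \mid \nu \geq G_m\}$ is the
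  trace of a compact saturated subset of $\Val X$
  (Fact~\ref{fact:smyth}) on the closed, hence sober, subspace
  $\Val_{\leq 1} X$.  Taking $V_{m+1} \eqdef X$ in (\ref{eq:Gm}) shows
  that $Q_{m+1} \subseteq Q_m$.  Each $Q_m$ meets the closed set
  $\{\nu \mid \nu \leq F\}$, at $\nu_m$.  By well-filteredness, some
  $\nu \leq F$ lies in every $Q_m$.  Then
  $\nu (h') + (m-n) \nu (X) \geq t + m - n$ for every $m \geq n$.  It
  follows that $\nu (h') \geq t$ and, since $\nu (h')$ is finite, that
  $\nu (X) = 1$.  \qed
\end{proof}

We turn to closure properties.  Let $\mathcal U$ be an open subset of a
space $Y$.  A \emph{template} for $\mathcal U$ over $X$ consists of an
at most countable family $\vec U$ of open subsets of $X$ and of a map
$\phi \colon \Open (\vec U) \to \Open Y$, Scott-continuous in each
argument, such that $\phi (\vec U) \subseteq \mathcal U$ and:
\begin{quote}
  $(*)$ for all compact sets $K_i \subseteq U_i$, there is a compact set
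  $\mathcal K \subseteq \mathcal U$ each of whose open neighborhoods
  includes $\phi (\vec V)$ for some $\vec V \in \Open (\vec U)$ with
  $\vec K \subseteq \vec V$.
\end{quote}
If the sets $U_i$ are non-empty, it is enough to check $(*)$ for
non-empty sets $K_i$.  Finitely many templates for $\mathcal U$ can be
combined into one, by taking the disjoint union of their index sets and
the union of their maps $\phi$.

\begin{lemma}
  \label{lemma:templates}
  Let $X$ be any space, and $Y$ be $SX$ or $\Val_\bullet X$.  Every open
  subset $\mathcal U$ of $Y$ is the directed union of sets
  $\phi (\vec U)$ coming from templates for $\mathcal U$ over $X$.
  Except when $Y = \Val_1 X$, finite index sets suffice.
\end{lemma}
\begin{proof}
  It suffices to find, for each point of $\mathcal U$, a template such
  that $\phi (\vec U)$ contains that point.

  For $\SV X$, the point is in some $\Box U_0 \subseteq \mathcal U$.
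  We take $\phi (V_0) \eqdef \Box V_0$, and we let $\mathcal K$ consist
  of the single point $\upc K_0$.

  For $\QLV X$, the point is in some set
  $\Box U_0 \cap \bigcap_{i=1}^n \Diamond U_i \subseteq \mathcal U$ with
  $n \geq 1$.  By the definition of quasi-lenses, we may replace each
  $U_i$ with $U_i \cap U_0$.  We let:
  \[
    \phi (\vec V) \eqdef \Box (V_0 \cup \cdots \cup V_n) \cap
    \bigcap_{i=1}^n \Diamond V_i.
  \]
  Given $\vec K$, let $K \eqdef K_0 \cup \cdots \cup K_n$.  Let
  $\mathcal K$ be the set of quasi-lenses $(Q, C)$ such that
  $Q \subseteq \upc K$ and $C$ meets each of $K_1, \cdots, K_n$.  The sets
  $\phi (\vec V)$ with $\vec K \subseteq \vec V$ form a filtered family,
  and they all include $\mathcal K$.  We claim that every ultrafilter
  $\mathfrak u$ that contains them has a limit in $\mathcal K$.  This
  implies that $\mathcal K$ is compact.  It also implies the rest of
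  $(*)$: if an open neighborhood of $\mathcal K$ included none of those
  sets, then its complement would belong to some such $\mathfrak u$.

  The open sets $W$ such that $\Diamond W \notin \mathfrak u$ form a
  directed family.  Let $O$ be their union.  No $K_i$ with $i \geq 1$ is
  included in $O$, since it would be included in one such $W$, and
  $\Diamond W$ would then be in $\mathfrak u$.  Hence the compact set
  $L \eqdef K \diff O$ is non-empty, and $\gen L \in \mathcal K$.  If
  $\gen L \in \Diamond W$, then $W \not\subseteq O$, so
  $\Diamond W \in \mathfrak u$.  If $\gen L \in \Box W$, then
  $K \subseteq W \cup W'$ for some open $W'$ with
  $\Diamond W' \notin \mathfrak u$, so $\Box (W \cup W') \in \mathfrak u$.
  Now $\Box (W \cup W') \subseteq \Box W \cup \Diamond W'$, because
  $Q \subseteq \upc (Q \cap C)$ for every quasi-lens.  Hence
  $\Box W \in \mathfrak u$.  This shows that $\mathfrak u$ converges to
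  $\gen L$.

  For $\HV X$, the same argument applies, once we erase the index $0$
  and everything that concerns $\Box$ and compact components.

  For $\Val_\bullet X$, let
  $\nu \in \bigcap_{j=1}^k [O_j > t_j] \subseteq \mathcal U$.  We pick a
  bounded $\nu_0 \leq \nu$ in that intersection, with $\nu_0 = \nu$ if
  $\nu$ is bounded.  Let $f \eqdef (\chi_{O_1}, \cdots, \chi_{O_k})$,
  write $f [\nu_0]$ as $\sum_{i=1}^n b_i \delta_{z_i}$ with $b_i > 0$,
  and let $U_i \eqdef f^{-1} (\upc z_i)$.  Then
  $\nu (\bigcup_{i \in J} U_i) \geq \sum_{i \in J} b_i$ for every
  $J \subseteq \{1, \cdots, n\}$.  Let $a_i \eqdef \theta b_i$, where
  $\theta \in {]0,1[}$ is so close to $1$ that:
  \begin{equation}
    \label{eq:weights}
    \sum \{a_i \mid U_i \subseteq O_j\} > t_j \qquad (1 \leq j \leq k).
  \end{equation}
  If $\bullet$ is ``$1$'', we add all the indices $i > n$, with
  $U_i \eqdef X$ and with weights $a_i > 0$ chosen so that
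  $\sum_i a_i = 1$.  We define:
  \[
    \phi (\vec V) \eqdef \bigcap_{J \text{ finite, non-empty}}
    \Bigl[\bigcup_{i \in J} V_i > \sum_{i \in J} a_i\Bigr].
  \]
  When $\bullet$ is ``$1$'', the term of index $J$ is the whole space if
  $V_i = X$ for some $i \in J$.  Hence only finitely many terms matter,
  and $\phi$ is open-valued and Scott-continuous in each argument.
  Clearly $\nu \in \phi (\vec U)$.  For $\nu' \in \phi (\vec V)$,
  $g \in \Lform X$ and $c \in \Rp$, we have
  $\nu' (g^{-1} (]c,\infty])) \geq \sum \{a_i \mid \inf_{V_i} g > c\}$.
  Integrating over $c$ gives:
  \begin{equation}
    \label{eq:hall}
    \nu' (g) \geq \sum_i a_i \inf_{V_i} g.
  \end{equation}
  Together with (\ref{eq:weights}), this shows that
  $\phi (\vec U) \subseteq \mathcal U$.

  Given non-empty compact sets $K_i \subseteq U_i$, the formula
  $G (g) \eqdef \sum_i a_i \min_{K_i} g$ defines an element of
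  $\Pred^\bullet_\DN X$.  The set $\mathcal K \eqdef s^- (G)$ is
  compact, and is included in $\mathcal U$ by (\ref{eq:weights}).  By
  Fact~\ref{fact:nbhd}, each of its open neighborhoods includes a finite
  intersection $\bigcap_l [g_l > 1]$ with $G (g_l) > 1$.  A finite
  partial sum of $G (g_l)$ already exceeds $1$ for every $l$, and
  $\min_{K_i} g_l$ is the directed supremum of the values
  $\inf_V g_l$ over the open neighborhoods $V$ of $K_i$.  Hence there is
  a $\vec V \in \Open (\vec U)$ with $\vec K \subseteq \vec V$ and
  $\sum_i a_i \inf_{V_i} g_l > 1$ for every $l$.  By (\ref{eq:hall}),
  $\phi (\vec V) \subseteq \bigcap_l [g_l > 1]$.  \qed
\end{proof}

\begin{theorem}
  \label{thm:sc}
  The category of strategically consonant spaces contains all locally
  compact spaces and all LCS-complete spaces.  It is closed under
  retracts, $\SV$, $\HV$, $\QLV$ and each $\Val_\bullet$.  On it, each of
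  $\SV$, $\HV$, $\QLV$ has exactly one weak distributive law over
  $\Val_\bullet$, and the weak composite monads are
  $\Pred^\bullet_\DN$, $\Pred^\bullet_\AN$ and $\Pred^\bullet_\ADN$
  respectively.
\end{theorem}
\begin{proof}
  Let $X$ be strategically consonant, and $\mathcal U$ be open in $SX$
  or in $\Val_\bullet X$.  In the first round of
  $\mathcal G (\mathcal U)$, $\alpha$ offers the family of
  Lemma~\ref{lemma:templates}.  Once $\beta$ has picked $\phi (\vec U)$,
  she follows Lemma~\ref{lemma:parallel}, and wins by $(*)$.  The other
  claims about the category are Lemma~\ref{lemma:examples}.  Every
  element of $\Pred^\bullet_S X$ is representable by
  Proposition~\ref{prop:sc:repr}, so Theorems~\ref{thm:criterion}
  and~\ref{thm:composite} apply.  \qed
\end{proof}

\begin{remark}
  \label{rem:odot}
  A space $X$ is \emph{$\odot$-consonant} if its finite copowers are
  consonant \cite{dBGLJL}.  This means that for every Scott-open subset
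  $\mathcal H$ of $(\Open X)^n$ and every $\vec U \in \mathcal H$, there
  are compact sets $K_i \subseteq U_i$ such that
  $\vec K \subseteq \vec V$ implies $\vec V \in \mathcal H$.  If
  $\bullet$ is not ``$1$'', the laws and composites of
  Theorem~\ref{thm:sc} also exist, uniquely, on the category of these
  spaces.  Indeed, (\ref{eq:good}) then holds by definition, and
  consonance passes to retracts.  Let $Y$ be $SX$ or $\Val_\bullet X$,
  and let $(\mathcal U_1, \cdots, \mathcal U_k)$ be in a Scott-open
  subset $\mathcal H$ of $(\Open Y)^k$.  By Lemma~\ref{lemma:templates},
  there are finite templates such that
  $(\phi_j (\vec U^j))_j \in \mathcal H$.  The tuples $(V^j_i)_{i,j}$
  such that $(\phi_j ((V^j_i \cap U^j_i)_i))_j \in \mathcal H$ form a
  Scott-open set, so we obtain compact sets $K^j_i \subseteq U^j_i$.  The
  sets $\mathcal K_j$ given by $(*)$ show that $Y$ is $\odot$-consonant.
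\end{remark}

\section{The Vietoris monad on regular spaces}
\label{sec:regular}

On a Hausdorff space, the quasi-lenses are the pairs $(K, K)$ with $K$
compact and non-empty, so $\QLV$ is the Vietoris monad of non-empty
compact subsets.  For regular spaces, no completeness assumption is
needed.

\begin{theorem}
  \label{thm:regular}
  The category of regular Hausdorff spaces is closed under $\Val_1$ and
  under the Vietoris monad.  On it, the Vietoris monad has a weak
  distributive law over $\Val_1$, whose weak composite monad is
  $\Pred^1_\ADN$.  This is the only weak distributive law on any full
  subcategory that contains the finite discrete spaces and is closed
  under both monads, in particular on compact Hausdorff spaces.
\end{theorem}
\begin{proof}
  Let $X$ be regular Hausdorff.  So is $\QLV X$
  \cite[Theorem~4.9]{Michael51}.  If $\nu \in \Val_1 X$ and
  $\nu (U) > t$, there are an open set $V$ and a $t' > t$ such that
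  $cl (V) \subseteq U$ and $\nu (V) > t'$.  The closed set
  $\{\nu' \mid \nu' (X \diff cl (V)) \leq 1 - t'\}$ includes $[V > t']$
  and is included in $[U > t]$.  Hence $\Val_1 X$ is regular.  Being
  $T_0$, it is Hausdorff.  The category is clearly closed under retracts.

  We claim that every normalized fork $(F^-, F^+)$ on $X$ is
  representable.  Let $0 < t < F^+ (h)$.  By regularity, there is a map
  $g = \sum_{i=1}^n a_i \chi_{V_i}$ with $F^+ (g) > t$ and
  $\sum_i a_i \chi_{cl (V_i)} \leq h$.  Let
  $g' \eqdef \sum_i a_i \chi_{X \diff cl (V_i)}$ and
  $a \eqdef \sum_i a_i$, so that $g + g' \leq a \one \leq h + g'$.  By
  (\ref{eq:walley}), $F^- (g') + F^+ (g) \leq a$.  By
  Fact~\ref{fact:smyth} and Lemma~\ref{lemma:below}, there is a
  probability valuation $\nu \leq F^+$ such that
  $\nu (g') = F^- (g')$.  Then
  $\nu (h) \geq a - \nu (g') \geq F^+ (g) > t$.  This proves the claim,
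  and Theorems~\ref{thm:law} and~\ref{thm:composite} apply.

  By Lemma~\ref{lemma:finite}, any two laws agree on the valuations
  $\sum_i a_i \delta_{\gen{E_i}}$ with $E_i$ finite.  Since
  $\QLV \Val_1 X$ is Hausdorff, it suffices to see that these are dense
  in $\Val_1 \QLV X$.  The finite sets are dense in $\QLV X$.  The
  simple probability valuations are dense in $\Val_1 Z$ for every space
  $Z$: for every finite view $f$ and every $\nu$, the atoms of the simple
  valuation $f [\nu]$ lie in the range of $f$, so $f [\nu] = f [\nu']$
  for some simple $\nu'$.  We conclude by the continuity of $\eta^T$ and
  of convex combinations.  \qed
\end{proof}

\part{The whole category $\Topcat$}

\section{A valuation without selections}
\label{sec:nogo}

Following Heckmann \cite{Heckmann}, a continuous valuation $\nu$ is
\emph{point-continuous} if, for every open set $U$ and every $t \in \Rp$
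with $t < \nu (U)$, there is a finite set $E \subseteq U$ such that
$\nu (V) > t$ for every open $V \supseteq E$.  Countable sums
$\sum_k b_k \delta_{x_k}$ are point-continuous, and so are pushforwards
of point-continuous valuations.  A continuous valuation that is a
pointwise supremum of point-continuous ones is point-continuous.

We will cover an arbitrary space by one that is a countable union of
closed discrete subsets, an idea that we take from Junnila
\cite{Junnila}.
\begin{lemma}
  \label{lemma:cover}
  For every space $Y$, there are a space $X$ and a continuous open
  surjection $p \colon X \to Y$ such that every continuous valuation on
  $X$ is point-continuous.  If $Y$ is metrizable, then so is $X$.
\end{lemma}
\begin{proof}
  Let $\Sigma$ be the set $Y$ with an extra letter $*$, and with the
  discrete topology.  Let $X$ be the set of sequences
  $z \in \Sigma^\nat$ that have at least one, and only finitely many,
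  letters other than $*$.  Let $p (z)$ be the last such letter.  We give
  $X$ the topology induced by the map $z \mapsto (z, p (z))$ to
  $\Sigma^\nat \times Y$, which is metrizable if $Y$ is.  For a finite
  word $w$, the \emph{cylinder} $[w]$ of elements of $X$ that start with
  $w$ is clopen.  The sets $[w] \cap p^{-1} (V)$, $V \in \Open Y$, form
  a base.  Since any letter can be appended to $w$, the image of that set
  under $p$ is $V$.  Hence $p$ is an open surjection.

  Let $\nu$ be a continuous valuation on $X$.  By Fact~\ref{fact:val},
  we may assume that it is bounded.  Fix $\epsilon > 0$.  Let $X_n$ be
  the set of those $z \in X$ such that $z_k = *$ for all $k \geq n$.
  Its complement $O_n$ is a union of cylinders, so it includes a clopen
  set $B_n$ such that $\nu (O_n \diff B_n) < \epsilon 2^{-n}$.  The open
  sets $X \diff B_n \supseteq X_n$ cover $X$, so
  $\nu (B_0 \cap \cdots \cap B_N) < \epsilon$ for some $N$.  Since the
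  sets $O_n$ decrease,
  \[
    O_N \subseteq (B_0 \cap \cdots \cap B_N) \cup
    \bigcup_{n \leq N} (O_n \diff B_n),
  \]
  whence $\nu (O_N) < 3\epsilon$.  There is a finite union $B$ of
  cylinders $[w]$ with $w$ of length $N$ such that
  $\nu (X \diff B) < \epsilon$.  Each of these cylinders contains at most
  one point of $X_N$.  Therefore $E \eqdef B \cap X_N$ is finite and
  closed, and $\nu (X \diff E) < 4\epsilon$.  For all open sets $U$ and
  $V \supseteq E \cap U$, we have $U \subseteq V \cup (X \diff E)$, so
  $\nu (V) > \nu (U) - 4\epsilon$.  \qed
\end{proof}

Given a continuous open surjection $p \colon X \to Y$, we define
$\sigma \colon Y \to \HV X$ by $\sigma (y) \eqdef cl (p^{-1} (\{y\}))$.
Then $\sigma^{-1} (\Diamond U) = p [U]$, so $\sigma$ is continuous, and
$\HV p \circ \sigma = \eta^S_Y$.

Let $X_\bot$ be $X$ with a new point $\bot$, the open sets being those
of $X$ and $X_\bot$ itself.  The pair
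$\sigma' (y) \eqdef (X_\bot, \sigma (y) \cup \{\bot\})$ is a quasi-lens
on $X_\bot$.  The inverse image under $\sigma'$ of $\Diamond U$ is
$p [U]$ for $U \in \Open X$, and that of every other subbasic open set
is empty or equal to $Y$.  Hence $\sigma' \colon Y \to \QLV (X_\bot)$ is
continuous.

\begin{lemma}
  \label{lemma:noselection}
  Let $p \colon X \to [0,1]$ be given by Lemma~\ref{lemma:cover}, and let
  $m$ be a probability valuation on $[0,1]$ that is below Lebesgue
  measure on open sets.  If $m \in T[0,1]$, then neither
  $\sigma [m] \in T \HV X$ nor $\sigma' [m] \in T \QLV (X_\bot)$ has
  enough selections.
\end{lemma}
\begin{proof}
  Let $\nu$ be a selection of $\sigma [m]$, or the restriction to
  $\Open X$ of a selection of $\sigma' [m]$.  Then
  $\nu (U) \leq m (p [U])$ for every $U \in \Open X$, so
  $p [\nu] \leq m$.  Every finite subset of $[0,1]$ has open neighborhoods
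  of arbitrarily small measure, and $p [\nu]$ is point-continuous.  Hence
  $\nu (X) = 0$.  However, both valuations give mass $1$ to
  $\Diamond X$, and $(\chi_X)^+ = \chi_{\Diamond X}$.  \qed
\end{proof}

\begin{theorem}
  \label{thm:nogo}
  Let $\bullet$ be nothing, ``$\leq 1$'' or ``$1$''.  There is no weak
  distributive law of $\HV$ or of $\QLV$ over $\Val_\bullet$ on
  $\Topcat$, and not even a unital natural transformation.  More
  precisely, there is a metrizable space $X$ such that no full
  subcategory closed under the two monads carries one, if it contains
  the finite $T_0$ spaces and $X$ (for $\HV$), or the finite $T_0$ spaces
  and the compact sober space $X_\bot$ (for $\QLV$).
\end{theorem}
\begin{proof}
  We apply Lemma~\ref{lemma:noselection} to Lebesgue measure, and then
  Theorem~\ref{thm:criterion}.  \qed
\end{proof}

\begin{remark}
  \label{rem:lenses}
  The same holds for the monad of lenses, where a lens $L$ has
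  components $\upc L$ and $cl (L)$.  Indeed, the proofs of
  Lemma~\ref{lemma:finite}, Proposition~\ref{prop:forced} and
  Lemma~\ref{lemma:noselection} only use the components, the elements
  $\gen K$, the functor and the unit, and
  $\sigma (y) \cup \{\bot\}$ is a lens.
\end{remark}

\begin{remark}
  \label{rem:separable}
  One can even take for $X$ a subspace of $\real^2$, at the price of a
  less explicit construction.  A set is \emph{universally null} if it has
  outer measure $0$ for every finite Borel measure without atoms.  By a
  theorem of Grzegorek \cite{Grzegorek}, there are a set
  $Y \subseteq [0,1]$ of positive outer Lebesgue measure and an injection
  $f \colon Y \to \real$ with universally null range.  Let
  $X \eqdef \{(y, f (y) + q) \mid y \in Y, q \in \mathbb Q\}$.  The first
  projection $p \colon X \to Y$ is open, since its fibers are dense in
  vertical lines.  The graph of $f$ meets each horizontal line at most
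  once and has a universally null second projection, so it is universally
  null, and so is $X$.  Let $m$ be normalized outer measure on
  $\Open Y$.  If $\nu \in \Val X$ and $p [\nu] \leq m$, then
  $W \in \Open \real^2 \mapsto \nu (W \cap X)$ extends to a finite Borel
  measure \cite[Theorem~1]{dBGLJL}, which has no atoms.  By outer
  regularity, $\nu (X) = 0$.  We conclude as in
  Lemma~\ref{lemma:noselection}.
\end{remark}

\section{Changing the monad of valuations}
\label{sec:pc}

The point-continuous elements of $\Val_\bullet X$ form a valuation monad
$\Valp_\bullet$ \cite{Heckmann,GLJ}.

\begin{theorem}
  \label{thm:pc}
  On the whole category $\Topcat$, there is exactly one weak distributive
  law of $\HV$ over $\Valp_\bullet$, and its weak composite monad is
  $\HV^{cvx} \Valp_\bullet$.  Conversely, if $T \subseteq \Val_\bullet$
  is a valuation monad and there is a unital natural transformation
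  $T \HV \to \HV T$ on $\Topcat$, then $T \subseteq \Valp_\bullet$.
\end{theorem}
\begin{proof}
  We start with the converse.  Let $m \in TY$, let $p \colon X \to Y$ be
  given by Lemma~\ref{lemma:cover}, and
  $C \eqdef \lambda_X (\sigma [m])$.  By naturality and (\ref{eq:unit}),
  $cl (Tp [C]) = \lambda_Y (T\eta^S (m)) = \dc m$.  Hence $m$ is the
  pointwise supremum of the point-continuous valuations $p [\nu]$,
  $\nu \in C$, so it is point-continuous.

  For the first part, by Theorems~\ref{thm:law} and~\ref{thm:composite}
  and Propositions~\ref{prop:repr} and~\ref{prop:forced}, it suffices to
  show that every $\xi \in \Valp_\bullet \HV X$ has enough selections in
  $\Valp_\bullet X$.  We use Edmonds' greedy algorithm \cite{Edmonds}.
  Let $c (U) \eqdef \xi (\Diamond U)$.  This map is monotonic, and it is
  submodular, since $\Diamond$ preserves binary unions and
  $\Diamond (U \cap V) \subseteq \Diamond U \cap \Diamond V$.  Let
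  $0 < t < \xi (h^+)$.  There is a step function
  $\sum_{i=1}^n a_i \chi_{U_i} \leq h$ with $\sum_i a_i c (U_i) > t$.
  We pick a real number $N \geq 1$ such that
  $\sum_i a_i \min (c (U_i), N) > t$.  For each finite set
  $E \subseteq X$, let:
  \[
    c^* (E) \eqdef \inf \{\min (c (V), N) \mid V \in \Open X,\ E \subseteq V\}.
  \]
  The map $c^*$ is monotonic and submodular, and $c^* (\emptyset) = 0$.

  We claim that $\sup_{E \subseteq U} c^* (E) = \min (c (U), N)$ for
  every open set $U$.  Indeed, if $0 \leq t' < c (U)$, then there is a
  finite subset of $\Diamond U$ all of whose open neighborhoods have
  $\xi$-measure more than $t'$.  Picking a point in $C \cap U$ for each of
  its members $C$, we obtain a finite set $E \subseteq U$ such that
  $c (V) > t'$ for every open $V \supseteq E$.

  Hence there are finite sets $E_1 \subseteq \cdots \subseteq E_n$ with
  $E_i \subseteq U_i$ and $\sum_i a_i c^* (E_i) > t$.  If $\bullet$ is
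  ``$1$'', we continue the chain with finite sets $E_k$, $k > n$, such
  that $c^* (E_k)$ tends to $c (X) = 1$.  We list the points of the
  union of the chain as $x_1, x_2, \cdots$, in such a way that each $E_k$
  is an initial segment, and we define:
  \[
    b_k \eqdef c^* (\{x_1, \cdots, x_k\}) - c^* (\{x_1, \cdots, x_{k-1}\}),
    \qquad \nu \eqdef \sum_k b_k \delta_{x_k}.
  \]
  Let $J$ be a finite set of indices.  By submodularity, for $k \in J$,
  \[
    b_k \leq c^* (\{x_j \mid j \in J, j \leq k\}) -
    c^* (\{x_j \mid j \in J, j < k\}).
  \]
  Summing up, $\sum_{k \in J} b_k \leq c^* (\{x_k \mid k \in J\})$.
  Therefore $\nu (V) \leq c (V)$ for every open set $V$.  Moreover,
  $\nu (X) = 1$ if $\bullet$ is ``$1$'', so $\nu$ is a selection of $\xi$
  in $\Valp_\bullet X$.  Finally, $\nu (U_i) \geq c^* (E_i)$ for
  $i \leq n$, so $\nu (h) > t$.  \qed
\end{proof}

For quasi-lenses, the compact component forces $T$ to contain Lebesgue
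measure, which the closed component does not tolerate.
\begin{theorem}
  \label{thm:norepair}
  For no valuation monad $T$ is there a unital natural transformation
  $T \QLV \to \QLV T$ on $\Topcat$.  In particular, there is no weak
  distributive law of $\QLV$ over $T$ on $\Topcat$.
\end{theorem}
\begin{proof}
  Assume that $\lambda$ is one.  Let $Y \eqdef [0,1]$, let $\ell$ be
  Lebesgue measure, and let $Q \subseteq TY$ be the compact component of
  $\lambda_Y (\delta_{\gen Y})$.  For every finite view $f$ of $Y$,
  naturality and Lemma~\ref{lemma:finite} show that
  $\upc Tf [Q] = \upc M_f$, where $M_f$ is the set of convex combinations
  of Dirac valuations at points of $f [Y]$.  In particular, every element
  of $Q$ has total mass at least $1$.  Also, since $f [\ell] \in M_f$,
  some $\nu \in Q$ satisfies $f [\nu] \leq f [\ell]$.  Hence no finite
  number of the open sets $[U > \ell (U)]$, $U \in \Open Y$, cover $Q$.
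  By compactness, some $m \in Q$ lies in none of them.  Then $m$ is a
  probability valuation in $TY$, and $m \leq \ell$.  By
  Proposition~\ref{prop:forced},
  $\Theta (\sigma' [m]) = r (\lambda (\sigma' [m]))$, so $\sigma' [m]$
  has enough selections.  This contradicts
  Lemma~\ref{lemma:noselection}.  \qed
\end{proof}

\end{document}
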